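\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\A}{\mathfrak{a}}
\newcommand{\hh}{\hat{h}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
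\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Primitive divisors of shifted elliptic sequences\\ over arbitrary orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a non-torsion point and $Q$ any point of an elliptic curve $E$ over a number field. For $\alpha$ in a subring $\OO$ of $\End(E)$, let $B_\alpha$ be the denominator of $x(\alpha P+Q)$. When $P$ and $Q$ are linearly dependent over $\End(E)$, we determine exactly which terms have a primitive divisor, beyond an effective bound and for every $\OO$. This removes the Dedekind hypothesis from a theorem of Verzobio on torsion $Q$, and corrects its extension to non-torsion $Q$. For arbitrary $Q$ and large $\alpha$, we find a prime factor of $B_\alpha$ dividing no other term whose index is within distance $\abs{\alpha}^{2/3-\varepsilon}$ of $\alpha$ if $\OO=\Z$, and within distance $\abs{\alpha}^{1/2-\varepsilon}$ otherwise.
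\end{abstract}

\section{Introduction}
Fix a number field $K$, an elliptic curve $E$ given by a Weierstrass equation over $\OO_K$, and points $P,Q\in E(K)$. Throughout, $P$ has infinite order. Let $\OO$ be a subring of $\End(E)$ whose elements are defined over $K$. It is $\Z$ or an imaginary quadratic order, and we write $\Norm{\alpha}=\abs{\alpha}^2$ for the degree of $\alpha$. For $\alpha\in\OO$, let $B_\alpha\subseteq\OO_K$ be the denominator ideal of $x(\alpha P+Q)$, with $B_\alpha=0$ if $\alpha P+Q=O$.

\begin{definition}
A prime of $K$ is a \textbf{primitive divisor} of $B_\alpha$ if it divides $B_\alpha$ and divides no non-zero $B_\beta$ with $\Norm{\beta}<\Norm{\alpha}$. The points $P$ and $Q$ are \textbf{dependent} if $fP=gQ$ for some $f,g\in\End(E)$ with $g\ne0$, and \textbf{independent} otherwise.
\end{definition}

For $Q=O$ and $\OO=\Z$, all but finitely many terms have a primitive divisor. This is due to Silverman \cite{Sil88} over $\Q$ and to Cheon and Hahn \cite{CH} over number fields. Streng extended it to every ring of indices.

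\begin{theorem}[Streng \cite{Streng}, 2008]
If $Q=O$, then $B_\alpha$ has a primitive divisor for all but finitely many $\alpha\in\OO$.
\end{theorem}

For arbitrary $Q$, Everest and Shparlinski \cite{ES} showed that the terms $B_1,\dots,B_M$ have, between them, $\gg M$ distinct prime factors. Verzobio obtained primitive divisors when $Q$ has prime order \cite{V1}, and then proved the following.

\begin{theorem}[{Verzobio \cite[Theorem 1.7]{V2}, 2020}]\label{verz}
If $Q$ is a torsion point and $\OO$ is a Dedekind domain, then $B_\alpha$ has a primitive divisor for all but finitely many $\alpha\in\OO$.
\end{theorem}

In \cite[Theorem 1.8]{V2} the same conclusion is stated for points that are dependent over a Dedekind domain $\OO$. Two problems are left open in \cite[Remark 1.10]{V2}: to remove the hypothesis on $\OO$, and to remove the hypothesis on $Q$. See \cite{Bhakta} for a recent discussion of the second. We solve the first problem and make partial progress on the second. In the statements below, $\OO$ is arbitrary unless we say otherwise, $\hh$ is the canonical height, and $C$ is an effectively computable constant that does not depend on $\alpha$.

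\begin{theorem}\label{ThmA}
Suppose that $P$ and $Q$ are dependent and that $\Norm{\alpha}\ge C$. Then some prime divides $B_\alpha$ and divides no non-zero $B_\beta$ with $\hh(\beta P+Q)<\hh(\alpha P+Q)$. In particular, if $Q$ is a torsion point, then $B_\alpha$ has a primitive divisor.
\end{theorem}

When $Q$ has infinite order, the ordering by height cannot be replaced by the ordering by $\Norm{\alpha}$.

\begin{example}
Take $\OO=\Z$ and $Q=P$. For $n\ge2$ we have $-nP+Q=-((n-2)P+Q)$, so $B_{-n}=B_{n-2}\neq0$ and $B_{-n}$ has no primitive divisor. Thus \cite[Theorem 1.8]{V2} is false as stated. Its proof applies \cite[Lemma 7.3]{V2}, which concerns endomorphisms of different degrees, to two whose degrees may be equal.
\end{example}

To give the correct statement, write a dependent pair in the form
\begin{equation}\label{decomp}
P=gP_0,\qquad Q=fP_0+T,
\end{equation}
with $f,g\in\End(E)$, $P_0\in E(\overline K)$ and $T$ a torsion point. (If $fP=gQ$, any $P_0$ with $gP_0=P$ will do.) Fix one such decomposition and put
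\[
\gamma_\alpha=\alpha g+f,\qquad Z_\alpha=\{\tau\in E(\overline K):\gamma_\alpha\tau+T=O\}.
\]
Then $\alpha P+Q=\gamma_\alpha P_0+T$, and $Z_\alpha$ is a finite set of torsion points when $\gamma_\alpha\ne0$.

\begin{theorem}\label{ThmB}
Suppose that $P$ and $Q$ are dependent and that $\Norm{\alpha}\ge C$. Then $B_\alpha$ has a primitive divisor if and only if $Z_\alpha$ is not covered by the sets $Z_\beta$ with $\Norm{\beta}<\Norm{\alpha}$ and $B_\beta\neq0$.
\end{theorem}

Outside four quadratic fields, such coverings always come from automorphisms. We call $E$ \textbf{exceptional} if $\End(E)$ is a non-maximal order of $\Q(\sqrt{-d})$ with $d\in\{1,3,7,15\}$.

\begin{theorem}\label{ThmC}
Suppose that $P$ and $Q$ are dependent, that $\OO=\Z$ or $E$ is not exceptional, and that $\Norm{\alpha}\ge C$. Then $B_\alpha$ has no primitive divisor if and only if
\[
\beta P+Q=u(\alpha P+Q)
\]
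for some $u\in\Aut(E)$ and some $\beta\in\OO$ with $\Norm{\beta}<\Norm{\alpha}$.
\end{theorem}

Example \ref{exotic} shows that this can fail for an exceptional curve. In the setting of \cite[Theorem 1.8]{V2} we obtain the following.

\begin{corollary}\label{Cor}
Suppose that $P$ and $Q$ are dependent and that $\OO$ is a Dedekind domain. Then all but finitely many $B_\alpha$ have a primitive divisor if and only if there is no relation $(u-1)Q=\delta P$ with $u\in\OO^*$ and $0\ne\delta\in\OO$.
\end{corollary}

Our last theorem has no hypothesis on $Q$ or on $\OO$.

\begin{theorem}\label{ThmD}
Let $r\in\{1,2\}$ be the rank of $\OO$ over $\Z$. If $\Norm{\alpha}\ge C$, then some prime divides $B_\alpha$ and divides no $B_\beta$ with
\[
0<\abs{\beta-\alpha}\le\frac{\abs{\alpha}^{2/(r+2)}}{(\log\abs{\alpha})^{4}}.
\]
\end{theorem}

\begin{remark}
For independent points one expects a primitive divisor for every large $\alpha$. We do not prove this; it would follow from Theorem \ref{ThmD} with radius $2\abs{\alpha}$. One obstacle is that a prime might divide $B_\alpha$ to a very high power. Vojta's conjecture with truncated counting functions limits such powers, and proofs of it were announced in December 2026 (see \cite[Section 1]{Levin}). Nothing here depends on them.
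\end{remark}

Section \ref{prel} fixes notation and Section \ref{structure} outlines the arguments. Sections \ref{bad} and \ref{good} treat the bad places and the good primes. The results on dependent points are proved in Section \ref{dep}, and Theorem \ref{ThmD} in Section \ref{indep}.

\section{Preliminaries}\label{prel}
Write $\RR=\End(E)$ and $L=\RR\otimes\Q$. Implied constants are effectively computable and depend only on $E,K,\OO,P,Q$ and the choice of \eqref{decomp}. In the dependent case, $m$ is the order of $T$.

If $\RR=\Z$, put $\EE=\{E\}$. Otherwise, let $\EE$ be a set of representatives, containing $E$, for the $\overline K$-isomorphism classes of quotients of $E$ by finite $\RR$-submodules. It is finite, because the endomorphism ring of each quotient contains $\RR$.

A prime of a finite extension of $K$ divides the same terms $B_\beta$ as the prime below it, so we may enlarge $K$. We do this so that the curves in $\EE$ and the homomorphisms between them are defined over $K$. In the dependent case we also make $P_0$ and the $m$-torsion of these curves $K$-rational. A curve with complex multiplication has potentially good reduction everywhere \cite[II.6.1]{advanced}, \cite[VII.5.5]{AEC}. Over a further extension it therefore has an integral equation with unit discriminant \cite[VIII.8.2]{AEC}. If $\RR\ne\Z$, we use such an equation for every curve in $\EE$, including $E$.

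\begin{definition}
The set $S$ of \textbf{bad primes} consists of the primes of $K$ that ramify over $\Q$, divide $2$, or divide the discriminant of the original equation of $E$. The other primes are \textbf{good}.
\end{definition}

For each prime $\p$, fix an extension $v_\p$ to $\overline K$ of the normalized valuation at $\p$, and put $w_\p=\log\#(\OO_K/\p)/[K:\Q]$. For a point $X$ of a curve in $\EE$, let
\[
e_\p(X)=\max\{0,-\tfrac12v_\p(x(X))\},\qquad e_\p(O)=\infty.
\]
This is an integer when $X\neq O$ is $K$-rational. The ideals $B_\beta$ always refer to the original equation. A good prime $\p$ divides $B_\beta$ exactly when $e_\p(\beta P+Q)>0$.

The parameter $t=-x/y$ identifies the points with $e_\p>0$ with the formal group, on which $e_\p=v_\p\circ t$ \cite[IV.1, VII.2]{AEC}. In particular, $e_\p(X-X')\ge\min\{e_\p(X),e_\p(X')\}$, with equality when the two values differ. We embed $\RR$ in $\OO_K$ through its action on the invariant differential.

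\begin{lemma}\label{dist}
Let $\varphi$ be an isogeny between curves in $\EE$. If $\p$ is good or $\RR\ne\Z$, then
\begin{equation}\label{eqdist}
e_\p(\varphi X)=\sum_{\kappa\in\ker\varphi}e_\p(X-\kappa).
\end{equation}
For every $\p$ we have $e_\p(\varphi X)\ge e_\p(X)$. Each $\mu\in\RR$ acts on the formal group of $E$ by a power series $\mu t+\cdots\in\OO_K[[t]]$.
\end{lemma}
\begin{proof}
At a prime of good reduction, $e_\p$ is the intersection multiplicity with the zero section of the smooth model. The isogeny extends to a finite flat map of the models, and the zero section pulls back to the sum of the sections $\kappa$. This gives \eqref{eqdist}. It also gives the other two claims when $\RR\ne\Z$. When $\RR=\Z$, they follow from the integrality of the formal group law.
\end{proof}

We normalize the canonical height by $h(x(X))=2\hh(X)+O(1)$, where $h$ is the absolute logarithmic height. It satisfies $\hh(\varphi X)=\deg(\varphi)\hh(X)$.

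\begin{lemma}\label{class}
For $n\ge1$, every class of $\OO/n\OO$ contains some $\beta$ with $B_\beta\ne0$ and $\abs{\beta}\ll n$.
\end{lemma}
\begin{proof}
The class has two elements of absolute value $\ll n$, and at most one term of the sequence is zero.
\end{proof}

\section{Structure of the proof}\label{structure}
Suppose that $P$ and $Q$ are dependent. A good prime divides $B_\alpha$ when $P_0$ is congruent to a point of $Z_\alpha$. We prove a converse: for every $\tau\in Z_\alpha$ of large order, some prime divides exactly those $B_\beta$ for which $\tau\in Z_\beta$. This is close to the theorem of Baker, Ih and Rumely \cite{BIR} on integral torsion points, but we also have to control the primes dividing the order of $\tau$. As in \cite{Streng} and \cite{V2}, the proof is by inclusion-exclusion. We apply it to cosets in a finite module, so unique factorization of ideals is not needed. The decomposition \eqref{decomp} is taken from \cite[Section 7]{V2}. It then remains to choose $\tau$, which we do one Tate module at a time.

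For independent points, we bound the whole part of $B_\alpha$ supported on the primes dividing another term $B_\beta$, multiplicities included. This is an estimate for a linear form in two elliptic logarithms at many primes at once, and we prove it by Gel'fond's method. Estimates at a single prime are given in \cite{RU}, and a multiplicative analogue at several primes in \cite{Bugeaud}.

\section{Study of the bad places}\label{bad}
We use David's theorem \cite[Th\'eor\`eme 2.1]{David} in the following weak form. Fix finitely many complex elliptic logarithms of algebraic points of an elliptic curve over a number field, periods allowed. A non-zero linear combination of them, with integer coefficients bounded by $N\ge3$, has absolute value at least $\exp(-c\log^2N)$, where $c$ is effective.

\begin{lemma}\label{arch}
Let $E'\in\EE$ and let $\Gamma\subseteq E'(K)$ be generated by a fixed finite set. For $O\ne X\in\Gamma$,
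\[
\sum_\p e_\p(X)w_\p=\hh(X)+O_\Gamma\bigl(\log^2(3+\hh(X))\bigr).
\]
\end{lemma}
\begin{proof}
The left side is half the contribution of the finite places to $h(x(X))$. At an infinite place, let $s$ be the smallest elliptic logarithm of $X$. It is a combination of the periods and of logarithms of the generators, with integer coefficients $\ll1+\hh(X)$. Since $\abs{x(X)}\ll1+\abs{s}^{-2}$, David's theorem bounds the contribution of this place.
\end{proof}

\begin{lemma}\label{outsideS}
Suppose that $P$ and $Q$ are dependent. Let $\varphi:E\to E'$ be an isogeny with $E'\in\EE$, and let $T'\in E'[m]$. Then
\[
\sum_{\p\notin S}e_\p(\varphi P_0+T')w_\p=\hh(P_0)\deg\varphi+O\bigl(\log^2(3\deg\varphi)\bigr).
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{arch} to $\Gamma=\Hom(E,E')P_0+E'[m]$. It remains to remove the primes $\p\in S$. Put $n=m\deg\varphi$. Applying $m\hat\varphi$ and Lemma \ref{dist} gives $e_\p(\varphi P_0+T')\le e_\p(nP_0)$. Fix $k\ge1$ such that $kP_0$ lies in a subgroup on which the formal logarithm is an isometry \cite[IV.6.4]{AEC}. Then $e_\p(nP_0)\le e_\p(nkP_0)=e_\p(kP_0)+v_\p(n)\ll\log 3n$.
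\end{proof}

\begin{lemma}\label{badnotprim}
If $\Norm{\alpha}\ge C$, no prime in $S$ is a primitive divisor of $B_\alpha$.
\end{lemma}
\begin{proof}
The formal group of the original equation has finite index $n$ in the compact group $E(K_\p)$. Hence whether $\p$ divides $B_\alpha$ depends only on $\alpha$ modulo $n\OO$. Now use Lemma \ref{class}.
\end{proof}

\section{Study of the good primes}\label{good}
\begin{lemma}\label{tors}
Let $\p$ be good. Then $\sum_{O\ne\sigma\in E[n]}e_\p(\sigma)=v_\p(n)$ for every $n\ge1$, and $e_\p(\sigma)<1$ for every torsion point $\sigma\ne O$.
\end{lemma}
\begin{proof}
For $X\ne O$ close enough to $O$ we have $e_\p(nX)=e_\p(X)+v_\p(n)$, and $e_\p(X-\sigma)=e_\p(\sigma)$ for $O\ne\sigma\in E[n]$. So the identity follows from \eqref{eqdist}. A torsion point $\sigma\ne O$ has $\ell-1$ multiples of some prime order $\ell$, whence $(\ell-1)e_\p(\sigma)\le v_\p(\ell)$. Since $\p$ is good, $v_\p(\ell)\le1$ and $v_\p(2)=0$.
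\end{proof}

\begin{proposition}\label{key}
Suppose that $P$ and $Q$ are dependent. There is an effective constant $C_1$ with the following property. For every $\alpha\in\OO$ and every torsion point $\tau\in Z_\alpha$ of order $n\ge C_1$, there is a good prime $\p$ such that, for all $\beta\in\OO$,
\[
\p\mid B_\beta\iff\tau\in Z_\beta.
\]
\end{proposition}
\begin{proof}
Let $\A\subseteq\RR$ be the annihilator of $\tau$. Put $H=E[n]$ if $\RR=\Z$, and $H=\RR\tau$ otherwise. In both cases $H\subseteq E[n]$ is a free $\RR/\A$-module, and $\tau\notin\q H$ for every maximal ideal $\q\supseteq\A$. Let
\[
Y=\{\tau'\in\tau+mH:\ \tau'\notin\q H\text{ for every maximal ideal }\q\supseteq\A\}.
\]
The coordinates of a point of $Y$ generate the unit ideal of $\RR/\A$, so its annihilator is exactly $\A$. Moreover $m\gamma_\alpha\tau=-mT=O$, so $\gamma_\alpha$ kills $mH$ and $Y\subseteq Z_\alpha$.

We first describe $Y$ by inclusion-exclusion. The condition at $\q$ holds automatically if $m\in\q$. Let $\mathcal Q$ be the set of the remaining $\q\supseteq\A$. For $J\subseteq\mathcal Q$, put $\q_J=\prod_{\q\in J}\q$ and $H_J=m\q_JH$. The ideals $m\RR$ and $\q\in J$ are pairwise comaximal, so the Chinese remainder theorem gives
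\[
(\tau+mH)\cap\bigcap_{\q\in J}\q H=\tau_J+H_J
\]
for some $\tau_J\in\q_JH$. Note that $m\tau_J\in H_J$. The indicator function of $Y$ is the sum over $J$ of $(-1)^{\#J}$ times that of $\tau_J+H_J$. Each $\q$ lies above a prime $\ell\mid n$, and at most two lie above each $\ell$. Hence there are $O(n^{1/2})$ sets $J$, and
\[
\#Y=\sum_J(-1)^{\#J}\#H_J=\#(mH)\prod_{\q\in\mathcal Q}\Bigl(1-\frac1{[H:\q H]}\Bigr)\ge\frac n{m^2}\prod_{\ell\mid n}\Bigl(1-\frac1\ell\Bigr)^2\gg\frac n{\log^2n}.
\]

Next we find the prime. Let $\varphi_J$ be an isogeny with kernel $H_J$ from $E$ to a curve in $\EE$; if $\RR=\Z$, it is multiplication by an integer. For good $\p$, equation \eqref{eqdist} gives
\[
y_\p:=\sum_{\tau'\in Y}e_\p(P_0-\tau')=\sum_J(-1)^{\#J}e_\p(\varphi_JP_0-\varphi_J\tau_J).
\]
The point $\varphi_J\tau_J$ is killed by $m$, and $\deg\varphi_J=\#H_J\le n^2$. By Lemma \ref{outsideS},
\[
\sum_{\p\notin S}y_\p w_\p=\hh(P_0)\,\#Y+O(n^{1/2}\log^2n).
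\]
For large $n$ this exceeds $\log n=\sum_\p v_\p(n)w_\p$. So there is a good prime with $y_\p>v_\p(n)$, and we fix it. Since $y_\p>0$, we have $e_\p(P_0-\tau')>0$ for some $\tau'\in Y$. Therefore $\p\mid B_\alpha$, and $e_\p(\delta P_0)>0$ for all $\delta\in\A$.

We claim that no other $\delta\in\RR$ has this property. Suppose that $\delta\notin\A$ and $e_\p(\delta P_0)\ge1$. Each $\sigma\in\delta Y$ is a non-zero point of $E[n]$, so $e_\p(\sigma)<1$ and $e_\p(\delta P_0-\sigma)=e_\p(\sigma)$. By \eqref{eqdist} and Lemma \ref{tors},
\[
y_\p\le\sum_{\sigma\in\delta Y}\ \sum_{\tau'\in\delta^{-1}(\sigma)}e_\p(P_0-\tau')=\sum_{\sigma\in\delta Y}e_\p(\delta P_0-\sigma)=\sum_{\sigma\in\delta Y}e_\p(\sigma)\le v_\p(n),
\]
a contradiction. Thus $\p\mid B_\beta$ if and only if $\gamma_\beta-\gamma_\alpha\in\A$, that is, if and only if $\tau\in Z_\beta$.
\end{proof}

\section{Proof of Theorems \ref{ThmA}, \ref{ThmB} and \ref{ThmC}}\label{dep}
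In this section $P$ and $Q$ are dependent, and $\Norm{\alpha}$ is large enough that $\gamma_\alpha\ne0$.

\begin{proof}[Proof of Theorem \ref{ThmB}]
Call $\beta$ \emph{earlier} if $\Norm{\beta}<\Norm{\alpha}$ and $B_\beta\ne0$. Suppose that some $\tau\in Z_\alpha$, of order $n$, lies in no earlier $Z_\beta$. It lies in $Z_\beta$ for all $\beta\in\alpha+n\OO$, so $n\gg\abs{\alpha}$ by Lemma \ref{class}. Proposition \ref{key} then gives a primitive divisor.

Conversely, suppose that the earlier $Z_\beta$ cover $Z_\alpha$, and let $\p\mid B_\alpha$. By Lemma \ref{badnotprim} we may assume that $\p$ is good. By \eqref{eqdist}, $e_\p(P_0-\tau)>0$ for some $\tau\in Z_\alpha$. Choose an earlier $\beta$ with $\tau\in Z_\beta$. Then $\beta P+Q=\gamma_\beta(P_0-\tau)$, so $\p\mid B_\beta$ and $\p$ is not primitive.
\end{proof}

We now choose a point of $Z_\alpha$ that lies in few other sets $Z_\beta$. For each rational prime $\ell$, let $\Lambda_\ell$ be the Tate module of $E$ and $V_\ell=\Lambda_\ell\otimes\Q$. The torsion subgroup of $E$ is $\bigoplus_\ell V_\ell/\Lambda_\ell$. Let $X_\ell\subset V_\ell$ be the coset of $\Lambda_\ell$ that represents the $\ell$-part of $-T$.

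If $\RR\ne\Z$, identify $V_\ell$ with $L\otimes\Q_\ell$ as a module, and let $\nu_\ell(\xi)$ be the $\ell$-adic absolute value of the norm of $\xi$. If $\RR=\Z$, let $\nu_\ell$ be the square of a supremum norm on $V_\ell$. In both cases, for $u\in L$ and $\Norm{u}=\abs{u}^2\in\Q$,
\begin{equation}\label{scale}
\nu_\ell(u\xi)=\bigl|\Norm{u}\bigr|_\ell\,\nu_\ell(\xi).
\end{equation}
Choose $\xi_\ell\in X_\ell$ at which $\nu_\ell$ is largest. The maximum exists and is positive, because $X_\ell$ is compact and open. Put
\[
U=\{u\in L:\ u\xi_\ell\in X_\ell\text{ for all }\ell\},\qquad\tau_\alpha=(\gamma_\alpha^{-1}\xi_\ell+\Lambda_\ell)_\ell.
\]
Almost all components of $\tau_\alpha$ vanish, so $\tau_\alpha$ is a torsion point. By construction,
\begin{equation}\label{inU}
\tau_\alpha\in Z_\beta\iff\gamma_\beta/\gamma_\alpha\in U.
\end{equation}
In particular $\tau_\alpha\in Z_\alpha$.

\begin{lemma}\label{U}
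Let $u\in U$.
\begin{enumerate}
\item The number $\Norm{u}$ is an integer. If $u=0$, then $T=O$.
\item If $\Norm{u}=1$, then $2u$ is an algebraic integer. If in addition $E$ is not exceptional, then $u\in\Aut(E)$.
\item If $u\in\Aut(E)$, then $uT=T$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{scale} and the choice of $\xi_\ell$, the rational number $\Norm{u}$ is integral at every $\ell$. If $u=0$, then every $X_\ell$ contains $0$, so $T=O$. If $u\in\Aut(E)$, the cosets $uX_\ell$ and $X_\ell$ meet and are therefore equal. This proves (1) and (3).

Suppose that $\Norm{u}=1$. We may assume $u\ne\pm1$, so $L=\Q(\sqrt{-d})$ with $d$ squarefree. If $\ell$ does not split in $L$, then $u$ is a unit at $\ell$. If $\ell$ splits, then $V_\ell=\Q_\ell\times\Q_\ell$, and $\nu_\ell$ is the product of the absolute values of the coordinates. For $k=1,2$, let $M_k$ be the largest absolute value of the $k$-th coordinate on $X_\ell$, and let $X^{(k)}\subset X_\ell$ be the set where it is not attained. This set is empty or a coset of a proper open subgroup of $\Lambda_\ell$, so it has relative measure at most $1/\ell$.

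If $X^{(1)}$ and $X^{(2)}$ do not cover $X_\ell$, then $\xi_\ell$ attains both maxima and $u$ is integral at $\ell$. This happens when $\ell>2$. It also happens when $\RR$ is maximal, since $X_\ell$ is then a product.

In the remaining case $\ell=2$, the order $\RR$ is not maximal, and $X^{(1)},X^{(2)}$ are non-empty and disjoint. The first projection of $X_2$ is a ball on which the absolute value is not constant, so it is centred at $0$. Hence some point of $X_2$ has coordinates of absolute values $M_1/2$ and $M_2$. The $k$-th coordinate of $\xi_2$ thus has absolute value at least $M_k/2$, and $2u$ is integral at $2$. Writing $2u=(a+b\sqrt{-d})/2$ with $a,b\in\Z$, we get $a^2+db^2=16$ with $b\ne0$. Since $2$ splits, $d\equiv7\pmod8$, and so $d\in\{7,15\}$.

Thus $2u$ is always integral. If $E$ is not exceptional, then $u$ itself is integral, so it is a root of unity other than $\pm1$. This forces $d\in\{1,3\}$. Then $\RR$ is maximal and contains $u$.
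\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Suppose that $\tau_\alpha\in Z_\beta$ and $B_\beta\ne0$. By \eqref{inU} and Lemma \ref{U}(1), the ratio $\Norm{\gamma_\beta}/\Norm{\gamma_\alpha}$ is a positive integer. Hence
\[
\hh(\beta P+Q)=\Norm{\gamma_\beta}\hh(P_0)\ge\hh(\alpha P+Q).
\]
By Lemma \ref{class}, it follows that $\tau_\alpha$ has order $\gg\abs{\alpha}$. The prime that Proposition \ref{key} attaches to $\tau_\alpha$ has the required property. If $Q$ is torsion, then $\hh(\beta P+Q)=\Norm{\beta}\hh(P)$, so this prime is a primitive divisor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
If $\beta P+Q=u(\alpha P+Q)$ with $u\in\Aut(E)$, then $\gamma_\beta=u\gamma_\alpha$ and $uT=T$, because $P_0$ has infinite order. So $Z_\beta=Z_\alpha$ and $B_\beta\ne0$. If $\Norm{\beta}<\Norm{\alpha}$, Theorem \ref{ThmB} shows that $B_\alpha$ has no primitive divisor.

Conversely, suppose that $B_\alpha$ has none. By Theorem \ref{ThmB}, $\tau_\alpha\in Z_\beta$ for some $\beta$ with $\Norm{\beta}<\Norm{\alpha}$ and $B_\beta\ne0$. Put $u=\gamma_\beta/\gamma_\alpha\in U$. The positive integer $\Norm{u}$ is at most $1+O(1/\abs{\alpha})$, so it is $1$. If $E$ is not exceptional, then $u\in\Aut(E)$ by Lemma \ref{U}(2). If $\OO=\Z$, the same lemma confines $u$ to a finite set. For each non-real $u$, the imaginary part of the equation
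\[
\beta=u\alpha+(u-1)f/g
\]
determines $\alpha$. So $u=\pm1$ when $\alpha$ is large. In both cases $uT=T$ by Lemma \ref{U}(3), and $\beta P+Q=u\gamma_\alpha P_0+uT=u(\alpha P+Q)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Either $\OO=\Z$, or $\OO=\RR$ is maximal. So Theorem \ref{ThmC} applies, and its proof gives $u\in\OO^*$. A large $\alpha$ with no primitive divisor yields $(u-1)Q=(\beta-u\alpha)P$, where $\beta\ne u\alpha$ because $\Norm{\beta}<\Norm{\alpha}$.

Conversely, suppose that $(u-1)Q=\delta P$ with $\delta\ne0$. Then $\beta=u\alpha+\delta$ satisfies $\beta P+Q=u(\alpha P+Q)$. We have $\Norm{\beta}<\Norm{\alpha}$ whenever $2\operatorname{Re}(u\alpha\bar\delta)<-\Norm{\delta}$, which holds on a half-line or a half-plane.
\end{proof}

\begin{example}\label{exotic}
Let $\Lambda=\OO=\Z[\sqrt{-3}]$ and $E(\C)=\C/\Lambda$. Put $\omega=e^{2\pi i/3}$ and let $T$ be the point of order $2$ given by $\omega$. For a non-torsion algebraic point $P_0$, take $P=\sqrt{-3}P_0$ and $Q=2P_0+T$. Let $\alpha=2k\sqrt{-3}$ with $k\ge1$, so that $\gamma=\gamma_\alpha=2-6k<0$. For $j=1,2$, the element $\beta_j=(\omega^j\gamma-2)/\sqrt{-3}$ lies in $2\Z[\omega]\subset\OO$. It satisfies $\gamma_{\beta_j}=\omega^j\gamma$ and
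\[
3\Norm{\beta_j}=\gamma^2+2\gamma+4<(\gamma-2)^2=3\Norm{\alpha}.
\]
A point $z+\Lambda$ lies in $Z_\alpha$ exactly when $\gamma z$ is an element of $\Z[\omega]$ congruent to $\omega$ or $\omega^2$ modulo $2$. One of $\omega\gamma z$ and $\omega^2\gamma z$ then has the same property, so $Z_\alpha\subseteq Z_{\beta_1}\cup Z_{\beta_2}$. By Theorem \ref{ThmB}, $B_\alpha$ has no primitive divisor for large $k$. No automorphism accounts for this: $\Aut(E)=\{\pm1\}$, and $\gamma_\beta=-\gamma_\alpha$ would mean $\sqrt{-3}(\alpha+\beta)=-4$.
\end{example}

\section{Proof of Theorem \ref{ThmD}}\label{indep}
We begin with two lemmas on the surface $E^2$. Let $\mu_1,\mu_2\in\RR$, not both zero, and let $M\ge\max\{3,\abs{\mu_1},\abs{\mu_2}\}$. Let $x_k$ be the $x$-coordinate on the $k$-th factor, and $\partial_k$ the derivation dual to the invariant differential on that factor. Put
\[
\partial=\mu_2\partial_1-\mu_1\partial_2,\qquad\iota(X)=(\mu_2X,-\mu_1X),\qquad G=\iota(E).
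\]
The integral curves of $\partial$ are the translates of the elliptic curve $G$. For a polynomial $F$, let $\abs{F}_1$ be the sum of the absolute values of its coefficients.

\begin{lemma}\label{size}
Let $z_k$ be either $x_k$ or $1/x_k$, and let $F\in\Z[z_1,z_2]$ have degree at most $D_k$ in $z_k$. Let $v$ be a place of $K$ and let $X\in E^2(K)$ satisfy $\abs{z_k(X)}_v\le1$ for $k=1,2$. Then, for a fixed $c\ge1$ and all $i\ge0$,
\[
\abs{\partial^iF(X)}_v\le\begin{cases}1&\text{if $v$ is finite,}\\ \abs{F}_1\,2^{D_1+D_2}\,i!\,(cM)^i&\text{if $v$ is infinite.}\end{cases}
\]
\end{lemma}
\begin{proof}
With the usual Weierstrass coefficients, put $q(x)=4(x^3+a_2x^2+a_4x+a_6)+(a_1x+a_3)^2$. Then $(\partial_kz_k)^2=q_k(z_k)$ and $\partial_k^2z_k=q_k'(z_k)/2$, where $q_k(z)$ is $q(z)$ or $z^4q(1/z)$. Both $q_k$ and $q_k'/2$ lie in $\OO_K[z]$. So all derivatives of $z_k$ are integral at $X$ when $v$ is finite.

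When $v$ is infinite, compactness gives $c$ such that $\abs{z_k}_v\le2$ within flat distance $1/c$ of any point where $\abs{z_k}_v\le1$. Apply Cauchy's inequality along $\partial$, on a disc of radius $1/(cM)$.
\end{proof}

The next lemma rests on the standard count of tangencies between a curve and a vector field.

\begin{lemma}\label{zero}
Let $\DD$ be the pullback by $(x_1,x_2)$ of an effective divisor of bidegree $(D_1,D_2)$ on $\mathbb P^1\times\mathbb P^1$. Suppose that no component of $\DD$ is a translate of $G$. Let $X_1,\dots,X_J$ be distinct points, and let $i_j$ be the intersection multiplicity of $\DD$ and $X_j+G$ at $X_j$. Then
\[
i_1+\dots+i_J\le8D_1D_2+2J(D_1+D_2).
\]
\end{lemma}
\begin{proof}
Let $Y$ be a component of $\DD$, with local equations $\psi$, and define $i_j(Y)$ in the same way. The functions $\partial\psi|_Y$ glue to a section of $\OO_{E^2}(Y)|_Y$. This section is non-zero, since $Y$ is not a translate of $G$, so its zero scheme has length $Y^2$. If $X_j\in Y$, the restrictions of $\psi$ and $\partial\psi$ to $X_j+G$ generate an ideal of colength $i_j(Y)-1$. So the zero scheme has length at least $i_j(Y)-1$ at $X_j$, and $\sum_ji_j(Y)\le Y^2+J$.

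Now sum over the components, with multiplicity. There are at most $2(D_1+D_2)$ of them, as one sees by intersecting $\DD$ with the two fibres. Curves on $E^2$ have non-negative intersection numbers, so the terms $Y^2$ add up to at most $\DD^2=8D_1D_2$.
\end{proof}

\begin{proposition}\label{linform}
Suppose that $P$ and $Q$ are independent, and let $R=\alpha P+Q$. Suppose that
\[
n_0R=\mu_1P_1+\mu_2P_2,
\]
where $n_0\ge1$ is an integer, $\mu_1,\mu_2\in\OO$, and $P_1,P_2\in\OO P+\OO Q$ are linearly independent over $\OO$. Let $h_k\ge\hh(P_k)$ be positive integers and let $M\ge\max\{3,h_1,h_2,\abs{\mu_1},\abs{\mu_2}\}$. Let $\Sigma$ be the set of primes $\p\nmid n_0$ with $e_\p(P_1)>0$ and $e_\p(P_2)>0$. Then
\[
\sum_{\p\in\Sigma}e_\p(R)w_\p\ll h_1h_2(\log M)^{11}.
\]
\end{proposition}
\begin{proof}
We may assume that $\Sigma$ is not empty. Let $c_0$ be a large constant and put
\[
A=\lceil c_0\log M\rceil,\quad D_1=A^6h_2,\quad D_2=A^6h_1,\quad N=A^{11}h_1h_2,\quad J=20A^2.
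\]
The implied constants below do not depend on $c_0$. It suffices to show that the sum is $\ll N$.

\emph{The auxiliary function.} We look for a non-zero $F\in\Z[1/x_1,1/x_2]$, of degree at most $D_k$ in $1/x_k$, such that
\begin{equation}\label{vanish}
\partial^iF(O,O)=0\qquad\text{for }0\le i<N.
\end{equation}
There are more than $D_1D_2=AN$ unknowns. Expanding in an integral basis of $K$ gives $[K:\Q]N$ equations over $\Z$. By Lemma \ref{size}, their coefficients are at most $\exp(O(N\log(AM)))$. Siegel's lemma \cite[Lemma 2.9.1]{BG} says that $a$ such equations in $b>a$ unknowns, with coefficients bounded by $H\ge1$, have a non-zero integer solution bounded by $(bH)^{a/(b-a)}$. So we obtain $F$ with
\begin{equation}\label{Fsize}
\log\abs{F}_1\ll(N/A)\log(AM).
\end{equation}
Let $\DD$ be the divisor on $E^2$ cut out by $F$, regarded as a form of bidegree $(D_1,D_2)$.

\emph{The degenerate case.} Suppose that $\DD$ contains a translate of $G$. Then the first and second projections of $G$ have degrees at most $2D_2$ and $2D_1$. The curve $G=E/(\ker\mu_1\cap\ker\mu_2)$ is isomorphic to a member of $\EE$, so there is an isogeny $E\to G$ of bounded degree. It has the form $X\mapsto(\mu_2'X,-\mu_1'X)$, where $(\mu_1',\mu_2')\in\RR^2$ is non-zero and proportional to $(\mu_1,\mu_2)$, and $\Norm{\mu_k'}\ll D_k$.

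In the free module $\RR P\oplus\RR Q$, the point $R'=\mu_1'P_1+\mu_2'P_2$ equals $\theta R$ for some $\theta\in L^*$. The coefficient of $Q$ shows that $\theta\in\RR$. Hence $\hh(R)\le\hh(R')\ll D_1h_1+D_2h_2\ll N$. Since $\sum_\p e_\p(R)w_\p\le\hh(R)+O(1)$, we are done in this case.

\emph{A non-zero value.} Otherwise, apply Lemma \ref{zero} to the points $X_j=(jP_1,jP_2)$ with $1\le j\le J$. For some $j$, the multiplicity $i=i_j$ satisfies
\[
i\le\frac{8D_1D_2}J+2(D_1+D_2)\le\frac NA\le\frac N2.
\]
Since $\Sigma$ is not empty, $x(jP_k)\ne0$, so $F$ is a local equation of $\DD$ at $X_j$. Thus $\eta=\partial^iF(X_j)$ lies in $K^*$, and $\partial^lF(X_j)=0$ for $l<i$.

Let $v$ be any place. Multiply $F$ by $x_k^{D_k}$ for each $k$ with $\abs{x(jP_k)}_v<1$. This gives a polynomial with the same coefficients to which Lemma \ref{size} applies at $X_j$. As the lower derivatives of $F$ vanish there, Leibniz's rule gives
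\begin{equation}\label{allv}
\abs{\eta}_v\le C_v\prod_{k=1}^2\max\{1,\abs{x(jP_k)}_v^{-1}\}^{D_k}.
\end{equation}
Here $C_v=1$ for finite $v$, and $\log C_v\ll(N/A)\log(AM)$ for infinite $v$, by \eqref{Fsize}.

\emph{The primes in $\Sigma$.} Let $\p\in\Sigma$. Comparing coefficients of $Q$ shows that $n_0\in\mu_1\OO+\mu_2\OO$. So one of the $\mu_k$ is a unit at $\p$, say $\mu_2$; the other case is symmetric. By Lemma \ref{dist}, $\mu_2$ is an automorphism of the formal group at $\p$. Let $X$ be the point of this group with $\mu_2X=jP_1$. Then $\mu_2(jP_2+\mu_1X)=jn_0R$, so $e_\p(jP_2+\mu_1X)\ge e_\p(R)$. The parameters $(t_1,t_2)$ of $X_j$ and of $\iota(X)$ are therefore congruent modulo $\p^{e_\p(R)}$.

The function $\partial^iF$ is a power series in $\OO_K[[t_1,t_2]]$. By \eqref{vanish}, its pullback by $\iota$ lies in $t^{N-i}\OO_K[[t]]$, so its value at $\iota(X)$ has valuation at least $N/2$. Hence
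\[
v_\p(\eta)\ge\min\{e_\p(R),N/2\}.
\]

\emph{Conclusion.} Apply the product formula to $\eta$, using this bound on $\Sigma$ and \eqref{allv} elsewhere. Since $D_kh(x(jP_k))\ll J^2D_kh_k\ll N/A$, we obtain
\[
\sum_{\p\in\Sigma}\min\{e_\p(R),N/2\}\,w_\p\ll N\,\frac{\log(AM)}A.
\]
For $c_0$ large, the left side is therefore less than $N\log2/(2[K:\Q])$. A single prime with $e_\p(R)\ge N/2$ would contribute at least this much. So each minimum equals $e_\p(R)$, and the sum is less than $N$.
\end{proof}

\begin{corollary}\label{common}
Suppose that $P$ and $Q$ are independent, and let $R=\alpha P+Q$ with $\abs{\alpha}\ge3$. For each fixed prime $\p$ we have $e_\p(R)\ll_\p(\log\abs{\alpha})^{11}$. For $\delta\in\OO$ with $0<\abs{\delta}\le\abs{\alpha}$,
\[
\sum_{\p\,:\,e_\p(\delta P)>0}e_\p(R)w_\p\ll\Norm{\delta}(\log\abs{\alpha})^{11}.
\]
\end{corollary}
\begin{proof}
Only primes with $e_\p(R)>0$ matter. For the first claim, fix $n\ge1$ with $e_\p(nP)>0$ and write $\alpha=\mu n+\alpha_0$ with $\abs{\alpha_0}\ll n$. Apply Proposition \ref{linform} to the relation $R=\mu(nP)+(\alpha_0P+Q)$.

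For the second claim, regard $\OO P\oplus\OO Q$ as a Euclidean lattice of rank $2r$, with quadratic form $\hh$. The sublattice $\Lambda=\OO\delta P+\OO R$ has index $\abs{\delta}^r$, and $e_\p$ is positive on $\Lambda$ at every prime that contributes to the sum. Let $P_1$ be a shortest non-zero point of $\Lambda$. Let $P_2$ be shortest among the points of $\Lambda$ that are linearly independent of $P_1$ over $\OO$.

The first $r$ successive minima of $\Lambda$ are at least $\hh(P_1)^{1/2}$, and the last $r$ are at least $\hh(P_2)^{1/2}$. Minkowski's second theorem gives $\hh(P_1)\hh(P_2)\ll\Norm{\delta}$. So $\OO P_1+\OO P_2$ has covolume $\ll\abs{\delta}^r$, and its index $n_0$ in $\Lambda$ is bounded. As $\hh(P_k)\gg1$, the integers $h_k=\lceil\hh(P_k)\rceil$ satisfy $h_1h_2\ll\Norm{\delta}$, and the coordinates of $P_k$ in the basis $P,Q$ are $\ll\abs{\delta}$. By Cramer's rule, $n_0R=\mu_1P_1+\mu_2P_2$ with $\abs{\mu_k}\ll\abs{\alpha}^2$. Proposition \ref{linform} now handles the primes not dividing $n_0$. The others lie in a fixed finite set, and the first claim handles them.
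\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmD}]
Put $\rho=\abs{\alpha}^{2/(r+2)}(\log\abs{\alpha})^{-4}$ and $R=\alpha P+Q$, with $\alpha$ large.

Suppose that $P$ and $Q$ are independent. By Lemma \ref{arch}, $\sum_\p e_\p(R)w_\p\gg\Norm{\alpha}$. A good prime dividing both $B_\alpha$ and $B_\beta$ satisfies $e_\p(\delta P)>0$, where $\delta=\beta-\alpha$. There are $O(\rho^r)$ elements $\delta$ with $0<\abs{\delta}\le\rho$. By Corollary \ref{common}, the corresponding primes, together with those in $S$, contribute
\[
\ll\rho^{r+2}(\log\abs{\alpha})^{11}\le\frac{\Norm{\alpha}}{\log\abs{\alpha}}.
\]
So some other prime has $e_\p(R)>0$, and it has the required property.

Suppose finally that $P$ and $Q$ are dependent, and take the prime $\p$ from the proof of Theorem \ref{ThmA}. If $\p\mid B_\beta$ with $0<\abs{\beta-\alpha}\le\rho$, then $u=\gamma_\beta/\gamma_\alpha$ lies in $U$ and $0<\abs{u-1}<1/3$. By Lemma \ref{U}, $\Norm{u}=1$ and $2u$ is an algebraic integer. Then $2(u-1)$ is a non-zero integer of $L$ of absolute value less than $1$, which is impossible.
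\end{proof}

\begin{thebibliography}{99}
\bibitem{BIR} M.~Baker, S.~Ih and R.~Rumely, A finiteness property of torsion points, \emph{Algebra Number Theory} 2 (2008), 217--248.
\bibitem{Bhakta} S.~Bhakta, Perfect powers in the product of denominators of elliptic curves, arXiv:2606.00466.
\bibitem{BG} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.
\bibitem{Bugeaud} Y.~Bugeaud, Linear forms in two $m$-adic logarithms and applications to Diophantine problems, \emph{Compositio Math.} 132 (2002), 137--158.
\bibitem{CH} J.~Cheon and S.~Hahn, The orders of the reductions of a point in the Mordell--Weil group of an elliptic curve, \emph{Acta Arith.} 88 (1999), 219--222.
\bibitem{David} S.~David, Minorations de formes lin\'eaires de logarithmes elliptiques, \emph{M\'em. Soc. Math. France} 62 (1995).
\bibitem{ES} G.~Everest and I.~E.~Shparlinski, Prime divisors of sequences associated to elliptic curves, \emph{Glasgow Math. J.} 47 (2005), 115--122.
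\bibitem{Levin} A.~Levin, A classical proof of Vojta's conjecture for blowups of abelian surfaces and Silverman's GCD conjecture for elliptic divisibility sequences, arXiv:2612.27652.
\bibitem{RU} G.~R\'emond and F.~Urfels, Approximation diophantienne de logarithmes elliptiques $p$-adiques, \emph{J. Number Theory} 57 (1996), 133--169.
\bibitem{Sil88} J.~H.~Silverman, Wieferich's criterion and the $abc$-conjecture, \emph{J. Number Theory} 30 (1988), 226--237.
\bibitem{advanced} J.~H.~Silverman, \emph{Advanced Topics in the Arithmetic of Elliptic Curves}, Springer, 1994.
\bibitem{AEC} J.~H.~Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Springer, 2009.
\bibitem{Streng} M.~Streng, Divisibility sequences for elliptic curves with complex multiplication, \emph{Algebra Number Theory} 2 (2008), 183--208.
\bibitem{V1} M.~Verzobio, Primitive divisors of sequences associated to elliptic curves, \emph{J. Number Theory} 209 (2020), 378--390.
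\bibitem{V2} M.~Verzobio, Primitive divisors of sequences associated to elliptic curves with complex multiplication, arXiv:2010.10175.
\end{thebibliography}
\end{document}
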